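\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Derivations and the parallelogram law]{Derivations into noncommutative symmetric spaces\\ and the parallelogram law}
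\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Sukochev proved that every derivation from a $C^*$-subalgebra of a semifinite von Neumann algebra into a strongly symmetric space of $\tau$-compact operators with the Levi property is inner. We give a short elementary proof, which includes their norm estimate and their location of the implementing operator. The operator is found by a circumcentre argument in the measure topology, based on the parallelogram law in $L_2$. No weak compactness, duality theory or earlier fixed point theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{derivation} of a $C^*$-algebra $\cA$ into an $\cA$-bimodule $J$ is a linear map $\delta:\cA\to J$ obeying the Leibniz rule $\delta(xy)=\delta(x)y+x\delta(y)$. It is \emph{inner} if it has the form $\delta_a(x)=ax-xa$ with $a\in J$. Kadison \cite{Kadison} and Sakai \cite{Sakai} showed that a von Neumann algebra has only inner derivations into itself. For bimodules of measurable operators one is led to the following problem.

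\begin{question}\label{q}
Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For which symmetric spaces $E$ of $\tau$-compact operators are all derivations from all $C^*$-subalgebras of $\cM$ into $E$ inner?
\end{question}

Hoover \cite{Hoover} treated the Schatten classes and Kaftal and Weiss \cite{KW} the ideals $L_p\cap\cM$, the latter for certain subalgebras. Ber, Huang, Levitina and Sukochev \cite{BHLS} allowed arbitrary $C^*$-subalgebras and a larger class of ideals. The case $E=L_1$ follows from the fixed point theorem of Bader, Gelander and Monod \cite{BGM}. The general answer is due to Huang and Sukochev \cite[Theorem 4.8]{HS}. If $E$ is strongly symmetric and has the Levi property, then $\delta=\delta_a$ for some $a\in E$ in the closure in measure of $\conv\{\delta(u)u^*:u\text{ unitary}\}$, and $\norm a_E\le\norm\delta$ when $E$ has the Fatou property. Recent work of Gao, Huang, Xu and Zhu \cite{GHXZ} concerns a different class of spaces, including $L_p$ for $p<1$.

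The only proof of the full theorem that we know is the one in \cite{HS}. It embeds $E$ in a $KB$-space built with the Davis--Figiel--Johnson--Pe{\l}czy\'nski construction and K\"othe duality. The closed convex hull of $\{\delta(u)u^*\}$ is shown to be weakly compact there by combining weak sequential completeness, the Akemann--Dodds--Gamlen theorem, a compactness criterion for submajorization orbits and the Krein--\v Smulian theorem. The Ryll-Nardzewski theorem then supplies $a$.

Our proof (Theorem \ref{main}) needs none of these steps. Apart from basic noncommutative integration, it quotes only Ringrose's theorem that derivations are bounded. We measure the size of an operator by
\[
\Phi(x)=\inf\bigl\{\norm y_2^2+2R\norm z_1:\ \norm{x-y-z}_\infty\le\eps\bigr\}.
\]
The best decomposition is obtained by cutting the spectrum of $|x|$ at $\eps$ and $\eps+R$. If $R$ is large, its $L_2$-part is close to $x$ in measure, uniformly on the unit ball of $E$. The parallelogram law therefore forces any two approximate $\Phi$-circumcentres of a bounded convex set to be close in measure. Repeating this with $\eps\to0$ produces a fixed point.

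Several ideas are borrowed. The circumcentre argument in Hilbert space is classical (see \cite[Section 2.2]{BHV}), and Chebyshev centres are used together with weak compactness in \cite{BGM}. That near-optimizers of a strictly convex or concave integral functional are close in measure is the idea behind a lemma of Delbaen and Schachermayer \cite[Lemma A1.1]{DS}. The functional $\Phi$ is a tracial variant of Huber's loss function \cite{Huber}, written as an infimal convolution in the manner of Moreau \cite{Moreau}. Convergence in measure appears in earlier fixed point theorems for a single map in $L_1$; see \cite{Lennard} and especially \cite{DJ}, which treats affine maps by Koml\'os' theorem. The affine action attached to a derivation, and the final use of the Fatou property, are as in \cite{HS}. Our contribution is the argument of Section \ref{s:fix}.

Section \ref{s:fix} contains the fixed point theorem and Section \ref{s:main} deduces the main result. Section \ref{s:outer} is not needed for that proof. It gives a one-paragraph proof that the Levi property is necessary, and explains how the norm estimate must be read when $\one\notin\cA$.

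\section{Preliminaries}

The facts in this section are standard; see \cite{Nelson,FK,DP}.

\subsection{Measurable operators}
Throughout, $\cM$ is a von Neumann algebra with identity $\one$ and a faithful normal semifinite trace $\tau$, and $S(\cM,\tau)$ is the $*$-algebra of $\tau$-measurable operators. We write $\cU(\cA)$ for the unitary group of a unital $C^*$-algebra, $\norm\cdot_p$ for the norm of $L_p=L_p(\cM,\tau)$, and $e^{|x|}$ for the spectral measure of $|x|$. The singular value function is
\[
\mu(t;x)=\inf\{s\ge0:\tau(e^{|x|}(s,\infty))\le t\},\qquad t>0.
\]
It satisfies $\mu(x)=\mu(x^*)=\mu(|x|)$, $\mu(x^*x)=\mu(xx^*)$ and $\mu(axb)\le\norm a_\infty\norm b_\infty\mu(x)$, and it is monotone on positive operators. Also $\tau(f(|x|))=\int_0^\infty f(\mu(t;x))\,dt$ for continuous increasing $f$ with $f(0)=0$. The operators with $\mu(t;x)\to0$ as $t\to\infty$ are called \emph{$\tau$-compact}; they form the space $S_0(\cM,\tau)$.

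The measure topology $t_\tau$ is given by the complete metric $\norm{x-y}_0$, where
\[
\norm x_0=\inf\{t>0:\tau(e^{|x|}(t,\infty))\le t\}.
\]
In this topology the algebraic operations are continuous and the positive cone is closed. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\norm x_2^2\le\eps^3\quad\Longrightarrow\quad\norm x_0\le\eps .
\end{equation}

\subsection{Symmetric spaces}
A Banach space $E\subset S(\cM,\tau)$ is \emph{symmetric} if $y\in E$ and $\mu(x)\le\mu(y)$ imply $x\in E$ and $\norm x_E\le\norm y_E$. Such a space is a Banach $\cM$-bimodule. We denote its closed unit ball by $B_E$. Write $x\prec\prec y$ if $\int_0^t\mu(s;x)\,ds\le\int_0^t\mu(s;y)\,ds$ for all $t>0$. The space is \emph{strongly symmetric} if $\norm x_E\le\norm y_E$ whenever $x,y\in E$ and $x\prec\prec y$.

We say that $E$ has the \emph{Levi property} if every increasing net of positive elements of $B_E$ has a supremum in $E$, and the \emph{Fatou property} if moreover this supremum always lies in $B_E$. Such a supremum is also the supremum in $S(\cM,\tau)$.

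A \emph{symmetric function space} $E(0,\infty)$ is a symmetric space for the algebra $L_\infty(0,\infty)$ with the Lebesgue integral. It embeds continuously in $(L_1+L_\infty)(0,\infty)$ \cite{KPS}. For every $(\cM,\tau)$ it defines the symmetric space $E(\cM,\tau)=\{x:\mu(x)\in E(0,\infty)\}$, normed by $\norm{\mu(x)}_E$ \cite{KS}.

\section{A fixed point theorem for the measure topology}\label{s:fix}

Given $\eps,R>0$, define $\Phi:S(\cM,\tau)\to[0,\infty]$ and $D\subset S(\cM,\tau)$ by
\begin{align*}
\Phi(x)&=\inf\bigl\{\norm y_2^2+2R\norm z_1:\ y\in L_2,\ z\in L_1,\ \norm{x-y-z}_\infty\le\eps\bigr\},\\
D&=\bigl\{x:\ \tau\bigl((|x|-\eps)_+\bigr)\le R\eps\bigr\}.
\end{align*}
Call the pairs $(y,z)$ in this infimum \emph{admissible} for $x$. It is clear from the definition that $\Phi$ is convex and that $\Phi(uxv)=\Phi(x)$ for $u,v\in\cU(\cM)$.

\begin{lemma}\label{convex}
The function $\Phi$ is bounded on $D$. If $x,x'\in D$ and $\norm{x-x'}_0>3\eps$, then
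\[
\Phi\Bigl(\frac{x+x'}2\Bigr)\le\frac{\Phi(x)+\Phi(x')}2-\frac{\eps^3}4 .
\]
\end{lemma}

\begin{proof}
Let $x=w|x|$ be the polar decomposition of $x\in D$, and put
\[
h=w\min\{(|x|-\eps)_+,R\},\qquad g=w\,(|x|-\eps-R)_+ .
\]
Then $h,g\in L_1$, $\norm h_\infty\le R$ and $h+g=w(|x|-\eps)_+$. So $(h,g)$ and $(0,h+g)$ are admissible for $x$, and the second pair gives $\Phi(x)\le2R^2\eps$.

We check that $(h,g)$ is optimal. Functional calculus gives $h^*x=|h|\,|x|=|h|^2+R|g|+\eps|h|$. For any admissible $(y,z)$, write $x=y+z+(x-y-z)$ and apply H\"older's inequality:
\[
\norm h_2^2+R\norm g_1+\eps\norm h_1=\tau(h^*x)
\le\tfrac12\norm h_2^2+\tfrac12\norm y_2^2+R\norm z_1+\eps\norm h_1 .
\]
After cancellation, this shows that
\begin{equation}\label{opt}
\Phi(x)=\norm h_2^2+2R\norm g_1 .
\end{equation}
Next, $e^{|x-h|}(\eps,\infty)=e^{|x|}(\eps+R,\infty)$, and the trace of this projection is at most $R^{-1}\tau((|x|-\eps)_+)\le\eps$. Hence $\norm{x-h}_0\le\eps$.

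Let $(h',g')$ be the corresponding pair for $x'$. The triangle inequality gives $\norm{h-h'}_0>\eps$, so $\norm{h-h'}_2^2>\eps^3$ by \eqref{cheb}. The average of the two pairs is admissible for $(x+x')/2$. By the parallelogram law and \eqref{opt},
\[
\Phi\Bigl(\frac{x+x'}2\Bigr)\le\Bigl\|\frac{h+h'}2\Bigr\|_2^2+R\norm g_1+R\norm{g'}_1
=\frac{\Phi(x)+\Phi(x')}2-\frac{\norm{h-h'}_2^2}4 .\qedhere
\]
\end{proof}

\begin{theorem}\label{fix}
Let $K\subset S(\cM,\tau)$ be a nonempty convex set such that
\begin{equation}\label{hyp}
\sup_{x,y\in K}\tau\bigl((|x-y|-\eps)_+\bigr)<\infty\qquad\text{for every }\eps>0 .
\end{equation}
Let $G$ be the group of all maps $\alpha(x)=uxv+b$, with $u,v\in\cU(\cM)$ and $b\in S(\cM,\tau)$, such that $\alpha(K)=K$. Then some point of $\overline K^{\,t_\tau}$ is fixed by every element of $G$.
\end{theorem}

\begin{proof}
Let $L\subset K$ be nonempty, convex and $G$-invariant, and let $\eps>0$. We claim that $L$ has a subset $L'$ with the same three properties and with $\norm\cdot_0$-diameter at most $3\eps$.

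By \eqref{hyp} we can choose $R$ so large that $K-K\subset D$. The function
\[
r(x)=\sup_{y\in L}\Phi(x-y),\qquad x\in L,
\]
is convex, and it is finite by Lemma \ref{convex}. It is $G$-invariant because $\Phi(\alpha(x)-\alpha(y))=\Phi(x-y)$ and $\alpha(L)=L$ for $\alpha\in G$. Thus, with $\rho=\inf_Lr$, the set
\[
L'=\{x\in L:\ r(x)<\rho+\eps^3/4\}
\]
is nonempty, convex and $G$-invariant. Suppose that $x,x'\in L'$ and $\norm{x-x'}_0>3\eps$. Apply Lemma \ref{convex} to $x-y$ and $x'-y$, and take the supremum over $y\in L$. We obtain
\[
r\Bigl(\frac{x+x'}2\Bigr)\le\frac{r(x)+r(x')}2-\frac{\eps^3}4<\rho ,
\]
which is impossible. This proves the claim.

By induction there are nonempty convex $G$-invariant sets $K\supset L_1\supset L_2\supset\cdots$ whose diameters tend to $0$. Since $S(\cM,\tau)$ is complete, their closures have exactly one point in common. Each element of $G$ is continuous in measure, so it preserves these closures and fixes that point.
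\end{proof}

\section{Main results}\label{s:main}

We need two elementary properties of the unit ball. The first provides hypothesis \eqref{hyp}.

\begin{lemma}\label{ball}
Let $E\subset S_0(\cM,\tau)$ be a strongly symmetric space with the Levi property. Then $\sup_{x\in B_E}\tau((|x|-\eps)_+)<\infty$ for every $\eps>0$.
\end{lemma}

\begin{proof}
The projections $e^{|x|}(\eps,\infty)$, $x\in B_E$, lie in $\eps^{-1}B_E$. Let $N$ be the supremum of their traces. If $N=\infty$, then $\tau(\one)=\infty$ and, by symmetry, every projection of finite trace lies in $\eps^{-1}B_E$. These projections increase to $\one$, so $\one\in E\subset S_0(\cM,\tau)$, a contradiction. Thus $N<\infty$.

We may assume that $E\ne\{0\}$. Fix a nonzero projection $q\in E$ and put $s=\tau(q)<\infty$. Let $x\in B_E$. If $0\le\lambda s\le\int_0^s\mu(t;x)\,dt$, then $\lambda q\prec\prec x$, and so $\lambda\norm q_E\le1$. Hence $\int_0^s\mu(t;x)\,dt\le s/\norm q_E$. Since $\mu(x)$ is decreasing and is at most $\eps$ on $(N,\infty)$,
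\[
\tau\bigl((|x|-\eps)_+\bigr)\le\int_0^N\mu(t;x)\,dt\le\frac{\max\{N,s\}}{\norm q_E}.\qedhere
\]
\end{proof}

The second property is well known for spaces with the Fatou property \cite{DDST,DP}. We include a proof that covers the Levi property as well.

\begin{lemma}\label{closed}
If a symmetric space $E$ has the Levi property, then $\overline{B_E}^{\,t_\tau}\subset cB_E$ for some constant $c=c(E)$. If $E$ has the Fatou property, one can take $c=1$.
\end{lemma}

\begin{proof}
There is a $c$ such that $0\le y_k\uparrow y$ with $y_k\in B_E$ implies $y\in cB_E$. Otherwise we could find such sequences $y_k^{(n)}\uparrow_k y^{(n)}$ with $\norm{y^{(n)}}_E>4^n$. The increasing sequence $\sum_{n=1}^k2^{-n}y_k^{(n)}\in B_E$ would then have a supremum in $E$ dominating every $2^{-n}y^{(n)}$, which is absurd. In the Fatou case $c=1$ works by definition.

Let $x\in\overline{B_E}^{\,t_\tau}$. Multiplying by a partial isometry, we may assume that $x\ge0$. Choose $x_n\in B_E$ and projections $e_n$ with $\norm{(x-x_n)e_n}_\infty\le2^{-n}$ and $\tau(\one-e_n)\le2^{-n}$. The projections
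\[
p_k=e^x(1/k,\infty)\wedge\bigwedge_{n\ge k}e_n
\]
increase, and $\tau(e^x(1/k,\infty)-p_k)\le2^{1-k}$. So the operators $y_k=x^{1/2}p_kx^{1/2}$ increase and satisfy $\norm{x-y_k}_0\le1/k+2^{1-k}$, whence $y_k\uparrow x$. Since $p_k\le k\,p_kxp_k$, for $n\ge k$ we have
\[
0\le(1-k2^{-n})\,p_kxp_k\le p_kxp_k-2^{-n}p_k\le\re(p_kx_np_k)\in B_E .
\]
Letting $n\to\infty$ gives $p_kxp_k\in B_E$. As $\mu(y_k)=\mu(p_kxp_k)$, we get $y_k\in B_E$, and hence $x\in cB_E$.
\end{proof}

If $\cA\subset\cM$ is a $C^*$-subalgebra with $\one\notin\cA$, then a derivation $\delta$ on $\cA$ extends to a derivation on $\cA+\mathbb C\one$ by $\delta(\one)=0$. This at most doubles its norm. The proof in \cite{HS} likewise begins by passing to the unital case. In the theorem below, $\cU(\cA)$ and $\norm\delta_{\cA\to E}$ refer to this extension when $\one\notin\cA$. Example \ref{unit} shows that this convention cannot be dropped.

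\begin{theorem}[Huang--Sukochev]\label{main}
Let $\cA$ be a $C^*$-subalgebra of $\cM$, and let $E\subset S_0(\cM,\tau)$ be a strongly symmetric space with the Levi property. Then every derivation $\delta:\cA\to E$ is inner. More precisely, $\delta=\delta_a$ for some
\[
a\in\overline{\conv\{\delta(u)u^*:u\in\cU(\cA)\}}^{\,t_\tau}\subset E
\qquad\text{with}\qquad\norm a_E\le c\,\norm\delta_{\cA\to E}.
\]
The constant $c$ depends only on $E$, and $c=1$ if $E$ has the Fatou property.
\end{theorem}

\begin{proof}
We may assume that $\one\in\cA$. Every derivation from a $C^*$-algebra into a Banach bimodule is bounded \cite[Theorem 2]{Ringrose}. Therefore
\[
K=\conv\{\delta(u)u^*:u\in\cU(\cA)\}\subset\norm\delta B_E .
\]
By Lemma \ref{ball} and scaling, $K$ satisfies \eqref{hyp}. By Lemma \ref{closed}, $\overline K^{\,t_\tau}\subset c\norm\delta B_E$.

For $u\in\cU(\cA)$ put $\alpha_u(x)=uxu^*+\delta(u)u^*$. The Leibniz rule gives $\alpha_u(\delta(v)v^*)=\delta(uv)(uv)^*$ for $v\in\cU(\cA)$, so $\alpha_u(K)=K$. Theorem \ref{fix} yields $a\in\overline K^{\,t_\tau}$ with $a=uau^*+\delta(u)u^*$, that is, $\delta(u)=au-ua$, for all $u\in\cU(\cA)$. The unitaries span $\cA$, so $\delta=\delta_a$.
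\end{proof}

\begin{remark}
The fixed point argument does not use the linearity of $\delta$. Let $\pi:\Gamma\to\cU(\cM)$ be a group homomorphism, let $E$ be as in Theorem \ref{main}, and let $b:\Gamma\to E$ be a bounded map with $b(st)=b(s)+\pi(s)b(t)\pi(s)^*$. The same proof, with $K=\conv b(\Gamma)$, gives $a\in E$ such that $b(s)=a-\pi(s)a\pi(s)^*$ for all $s$ and $\norm a_E\le c\sup_s\norm{b(s)}_E$.
\end{remark}

It is standard that a symmetric function space with the Levi property has an equivalent symmetric norm with the Fatou property, and that for this norm every $E(\cM,\tau)$ is strongly symmetric and has the Fatou property (see \cite{KPS,DP}). This gives the following form of the theorem.

\begin{corollary}\label{function}
If a symmetric function space $E(0,\infty)\subset S_0(0,\infty)$ has the Levi property, then the conclusion of Theorem \ref{main} holds for every $E(\cM,\tau)$, with $c$ depending only on $E(0,\infty)$.
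\end{corollary}

\section{Outer derivations}\label{s:outer}

The converse of Corollary \ref{function} is obtained in \cite[Section 5]{HS} from two constructions, one for bounded and one for unbounded operators. A single construction suffices, and $\cA$ can be taken commutative.

\begin{proposition}\label{outer}
Let $E(0,\infty)$ be a symmetric function space without the Levi property, and let $\cM=L_\infty(0,\infty)\otimes\mathbb M_2$ with the trace $\tau=\int\otimes\Tr$. Then some commutative $C^*$-subalgebra of $\cM$ has a derivation into $E(\cM,\tau)$ that is not inner.
\end{proposition}

\begin{proof}
Take an increasing net of positive functions in the unit ball of $E(0,\infty)$ with no supremum in $E(0,\infty)$. Its essential supremum $f$ is the a.e.\ limit of an increasing sequence $(f_n)$ from the net. Thus $f\in(L_1+L_\infty)(0,\infty)$ and $f\notin E(0,\infty)$. The sets $A_n=\{f\le2f_n\}$ increase to a set of full measure, and $\norm{f\chi_{A_n}}_E\le2$. Let $\cB\subset L_\infty(0,\infty)$ be the closed linear span of the functions $\chi_{A_n}$; it is a $C^*$-algebra. We have $\norm{fg}_E\le2\norm g_\infty$ for $g$ in the linear span, so by completeness $fg\in E(0,\infty)$ for every $g\in\cB$. Hence
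\[
\delta(g\otimes e_{22})=fg\otimes e_{12}
\]
defines a derivation from $\cB\otimes e_{22}$ into $E(\cM,\tau)$. Suppose that $\delta=\delta_a$ with $a=(a_{ij})\in E(\cM,\tau)$. Then $a_{12}\chi_{A_n}=f\chi_{A_n}$ for all $n$, so $f=a_{12}\in E(0,\infty)$, a contradiction.
\end{proof}

Together with Corollary \ref{function}, this recovers \cite[Corollary 5.4]{HS}.

\begin{corollary}
A symmetric function space $E(0,\infty)\subset S_0(0,\infty)$ has the Levi property if and only if, for every $(\cM,\tau)$ and every $C^*$-subalgebra $\cA\subset\cM$, all derivations $\cA\to E(\cM,\tau)$ are inner.
\end{corollary}

Finally, we justify the convention made before Theorem \ref{main}. If $\one\notin\cA$ and the norm of $\delta$ is computed on $\cA$ itself, the estimate with $c=1$ can fail, even for the trace norm on a matrix algebra.

\begin{example}\label{unit}
Let $\cH=L_2(\{-1,1\}^{10})$ with the uniform probability measure, and let $\cD$ be the algebra of multiplication operators on $\cH$. Let $e$ be the projection onto the span of the coordinate functions $r_1,\dots,r_{10}$, and put $q=\one-e$ and $N=\Tr q$. Define $s$ by $sr_l=(-1)^lr_l$ and $sq=0$. Take $\cM=B(\cH\oplus\cH)$, $E=L_1(\cM,\Tr)$, $\cA=\cD\oplus0$ and $\delta=\delta_{b_t}$, where $t>0$ and
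\[
b_t=\begin{pmatrix}s&tq\\ tq&0\end{pmatrix}.
\]
Every $a$ implementing $\delta$ has the form $b_t+(d\oplus z)$ with $d\in\cD$ and $z\in B(\cH)$. Since $\norm{b_1}_\infty=1$ and $\Tr(sd)=\sum_l(-1)^l\int d=0$, we have $\norm a_1\ge\Tr(b_1a)=10+2tN$.

Now let $u\in\cU(\cD)$ and $y=u^*s-su^*$. Then
\[
(u^*\oplus\one)\,\delta(u\oplus0)\,(u^*\oplus\one)
=\begin{pmatrix}eye&0\\0&0\end{pmatrix}
+\begin{pmatrix}qy&-tq\\0&0\end{pmatrix}
+\begin{pmatrix}eyq&0\\tq&0\end{pmatrix}.
\]
Each of the last two terms has rank at most $N$ and operator norm at most $\sqrt{t^2+4}$. The matrix entries of $eye$ are $((-1)^m-(-1)^l)\int\bar ur_lr_m$. Bessel's inequality gives $\norm{eye}_2^2\le8$, so $\norm{eye}_1\le\sqrt{80}<9$. The unit ball of $\cD$ is the convex hull of its unitaries. Hence the norm of $\delta$ on $\cA$ is at most $9+2N\sqrt{t^2+4}$, which is less than $10+2tN$ for large $t$.
\end{example}

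\end{document}
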